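\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\FQ}{\mathcal{F}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Ah}{\widehat{A}}

\begin{document}
\title{Profinite completions as a non-Borel set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the profinite completions of finitely generated groups form a complete analytic set. Hence no Borel condition on the finite quotients of a profinite group can tell whether it is such a completion. This is already true for $2$-generated centre-by-metabelian groups, and for pro-$p$ groups with a dense Kazhdan subgroup.
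\end{abstract}

\section{Introduction}

Call a profinite group a \emph{profinite completion} if it is isomorphic to $\widehat G$ for some finitely generated group $G$, which may be taken residually finite. It is a basic problem to say which profinite groups these are; see the surveys of Segal~\cite{survey} and Nikolov~\cite{nik}. Write $\FQ(G)$ for the set of isomorphism types of finite quotients of $G$. A finitely generated profinite group is determined by its finite quotients~\cite{DFPR}. So the problem, as posed in~\cite{survey}, is to characterize the families of finite groups which have the form $\FQ(G)$ with $G$ finitely generated.

The known answers concern special classes. Segal~\cite{dan} obtained iterated wreath products of finite simple groups as completions of branch groups, and Pyber~\cite{laci} obtained products of $\widehat{\mathbb Z}$ with alternating groups. Kassabov and Nikolov~\cite{KN} proved that for a Cartesian product of finite simple groups whose ranks tend to infinity, topological finite generation is the only condition needed. In the other direction, linear representations give obstructions:

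\begin{example}[\cite{survey,MS}] \label{ex}
Let $d\geq 2$. The groups $\SL_d(\mathbb Z_p)$, $\SL_2(\widehat{\mathbb Z})$ and $\prod_p \SL_d(\F_p)$, the product being over any infinite set of primes, are not profinite completions.
\end{example}

One might hope that a complete list of obstructions would lead to a general criterion. We show that there is no such criterion, in the following sense.

The sets of isomorphism types of finite groups form a Cantor space $\mathcal X$. A Borel subset of $\mathcal X$ is any condition built from the statements `$Q$ is a quotient' by negations, countable conjunctions and countable disjunctions. The criterion of~\cite{KN} is of this kind, and so are conditions on numbers of generators, subgroup growth and upper composition factors. A set is \emph{analytic} if it is a Borel image of a Polish space. It is \emph{complete analytic} if, in addition, every analytic subset of the Cantor space is its preimage under a continuous map. Such a set is not Borel~\cite{kechris}.

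\begin{theorem} \label{main}
The set
$$
\mathcal C=\{\FQ(G) \mid G \text{ is a finitely generated group}\}\subseteq \mathcal X
$$
is complete analytic. No Borel condition on $\FQ(\G)$ is equivalent to $\G$ being a profinite completion, even if $\G$ ranges only over the $2$-generated centre-by-metabelian profinite groups, or only over the finitely generated pro-$p$ groups for a given prime $p$.
\end{theorem}

This follows from a more precise result, which is stated in terms of trees.

\begin{definition}
A \emph{tree} is a map $T:\{1,2,\ldots\}\to\{0,1,\ldots\}$ with $T(n)<n$ for all $n$. We call $T(n)$ the parent of the vertex $n$. A \emph{branch} of $T$ is an infinite sequence $0=s_0<s_1<\ldots$ with $T(s_{i+1})=s_i$. The set of trees carries the product topology.
\end{definition}

\begin{theorem} \label{main1}
There is a finitely generated residually finite group $H$, and for each tree $T$ a closed central subgroup $W_T$ of $\widehat H$, such that the groups $\G_T=\widehat H/W_T$ have the following properties.

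(a) The map $T\mapsto \FQ(\G_T)$ is continuous.

(b) If $T$ has a branch, then $\G_T$ is the profinite completion of a residually finite quotient of $H$.

(c) If $T$ has no branch, then $\G_T$ is not a profinite completion.

\medskip \noindent
Either one of the following can be arranged as well.

(I) $H$ is $2$-generated and centre-by-metabelian, and the map in (a) is computable.

(II) $H$ has Kazhdan's property (T), and $\widehat H$ is a pro-$p$ group for a prescribed prime $p$. If $T$ has no branch, then $\G_T$ is not even the pro-$p$ completion of a finitely generated group.
\end{theorem}

Kassabov and Nikolov~\cite{KN} also asked, for products of alternating groups, whether the group $G$ can be chosen with a given number $d$ of generators, or with property $\tau$. Theorem~\ref{main1} shows that for general profinite groups neither question has a Borel answer (for $d\geq2$). By contrast, isomorphism of finitely generated profinite groups is a very simple Borel relation~\cite{nies}.

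The effective statement in (I) has a consequence for discrete groups.

\begin{corollary} \label{rec}
There is a $2$-generated residually finite centre-by-metabelian group $G$ such that $\FQ(G)$ is decidable, but no finitely generated recursively presented group has the same finite quotients as $G$.
\end{corollary}

\begin{remark}
Both classes in Theorem~\ref{main} are close to the smallest possible. By Hall~\cite{hall} there are only countably many finitely generated metabelian groups, so the metabelian profinite completions form a countable, hence Borel, set. If $\widehat G$ is a finitely presented pro-$p$ group, then finitely many of the relations of $G$ already define it as a pro-$p$ group, so these completions also form a countable set.
\end{remark}

Finitely presented profinite groups are not covered by either side of this remark or of Theorem~\ref{main}, and we leave open the following

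\begin{question}
Is being a profinite completion a Borel condition among finitely presented profinite groups?
\end{question}

The proof rests on the notions of \emph{rational} and \emph{evasive} subspaces of a profinite ring, introduced in Section~\ref{subspaces}. In Section~\ref{easy} we deduce the results above from the existence of subspaces which are rational or evasive according to whether a tree has a branch (Theorem~\ref{beginning}). These subspaces are constructed in Section~\ref{hard}, which is the main part of the argument.

Some ingredients are borrowed. The group $H$ in (I) is one of Hall's central extensions of a lamplighter group~\cite{hall}. Kazhdan groups with large centre, similar to the one in (II), appear in work of Cornulier~\cite{cor}. Twisting by units of a completed ring is familiar from the study of groups with the same finite quotients, see for instance~\cite{pickel}. Coding trees to rule out a classification is a standard method, of which~\cite{FRW} is a well-known instance.

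\subsection*{Notation}
\begin{itemize}
\item Rings are associative with $1$, and ideals are two-sided. The inverse limit of the finite quotient rings of $A$ is $\Ah$. A subspace is an $\F_p$-subspace.
\item Profinite groups are generated topologically. A finitely generated \emph{subgroup} or \emph{subring} is generated abstractly, with no closure taken.
\item $\EL_n(A)$ is the group generated by the elementary matrices $e_{i,j}(a)$, and $\St_n(A)$ is the Steinberg group.
\end{itemize}

\section{Rational and evasive subspaces} \label{subspaces}

Throughout, $A$ is one of two finitely generated $\F_p$-algebras, corresponding to the two cases of Theorem~\ref{main1}. In both cases $A$ embeds in $\Ah$, and we fix a closed ideal $\m$ of $\Ah$ such that $1+\m$ is a pro-$p$ group of units.

\medskip

\textbf{Case (I).} Here $p$ is odd and $A=\F_p[x]$. The ring $\Ah$ is the product of the completions of $A$ at its maximal ideals. Let $\m$ be the ideal $x\F_p[[x]]$ of the direct factor $\F_p[[x]]$, and let $a\mapsto\bar a$ be the projection of $\Ah$ onto this factor.

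\medskip

\textbf{Case (II).} Here $p$ is any prime and $A=\F_p[P]$, for the following group $P$. Golod~\cite{golod} constructed a finitely generated $p$-torsion group $P$ for which the dimensions of the factors $\omega^n/\omega^{n+1}$ of the powers of the augmentation ideal of $\F_p[P]$ grow exponentially; see~\cite[\S2]{ershov}. Let $P=P_1\geq P_2\geq\ldots$ be its Zassenhaus series. After factoring out $\bigcap P_\ell$ we may assume that $P$ is residually finite.

The group $C_\ell=P_\ell/P_{\ell+1}$ is elementary abelian and central in $P/P_{\ell+1}$. Let $m_\ell$ be its rank. Jennings' formula~\cite[Ch.~12]{DDMS}
$$
\sum_n \dim(\omega^n/\omega^{n+1})\,t^n=\prod_\ell (1+t^\ell+\ldots+t^{(p-1)\ell})^{m_\ell}
$$
shows that \emph{the sequence $m_\ell$ is unbounded}, since otherwise the series would converge for $|t|<1$. Put $A_\ell=\F_p[P/P_\ell]$. All finite quotients of $P$ are $p$-groups, so $\Ah=\varprojlim A_\ell$. Let $K_\ell$ be the kernel of $\Ah\to A_\ell$, and let $\m=K_1$.

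\begin{definition} \label{defrat}
Let $W$ be an infinite closed subspace of $\Ah$.

(a) $W$ is \emph{rational} if $W\cap Au$ is dense in $W$ for some $u\in 1+\m$.

(b) $W$ is \emph{evasive} if $W\cap B$ is finite for every finitely generated subring $B$ of $\Ah$.
\end{definition}

So a rational subspace is defined over $A$ after a change of scale, while an evasive one is almost invisible from any finite set of parameters. We shall identify $\Ah$ with a central subgroup of a profinite completion, and then apply the next lemma.

\begin{lemma} \label{central}
Let $\HH$ be a finitely generated profinite group and $W$ an infinite closed central subgroup of exponent $p$.

(a) Suppose that $H<\HH$, that the inclusion induces an isomorphism $\widehat H\to\HH$, and that $H\cap W$ is dense in $W$. Then $H/(H\cap W)$ is residually finite, with profinite completion $\HH/W$.

(b) Suppose that every finitely generated subgroup of $\HH$ meets $W$ in a finite group. Then $\HH/W$ is not a profinite completion. If $\HH$ is a pro-$p$ group, then $\HH/W$ is not the pro-$p$ completion of a finitely generated group.
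\end{lemma}

\textbf{Proof:} (a) The group $H/(H\cap W)$ embeds in $\HH/W$. A homomorphism from $H$ to a finite group kills $H\cap W$ if and only if its continuous extension to $\HH$ kills $W$.

(b) Suppose that $G$ is finitely generated and that $\iota:G\to\HH/W$ is its profinite (or pro-$p$) completion. Lift generators of $\iota(G)$ to $\HH$, and let $\Delta$ be the group which the lifts generate. Then $W_0=\Delta\cap W$ is finite and $\iota(G)\simeq\Delta/W_0$. Thus $\iota$ lifts to a homomorphism $G\to\HH/W_0$. Its continuous extension $\HH/W\to\HH/W_0$ is a section of the natural projection, so
$$
\HH/W_0\simeq (W/W_0)\times(\HH/W).
$$
This is impossible, because the infinite elementary abelian group $W/W_0$ is not finitely generated. $\square$

\section{Reductions} \label{easy}

Everything will be derived from the following statement about $\Ah$.

\begin{theorem} \label{beginning}
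In both cases there are infinite closed subspaces $W_T$ of $\Ah$, one for each tree $T$, with the following properties.

(a) For each open ideal $J$ there is an $n$ such that $W_T+J$ depends only on $T(1),\ldots,T(n)$. In case (I) both $n$ and $W_T+J$ can be computed.

(b) If $T$ has a branch, then $W_T$ is rational.

(c) If $T$ has no branch, then $W_T$ is evasive.
\end{theorem}

The proof is in Section~\ref{hard}. To pass from it to Theorem~\ref{main1}, we first construct the group $H$ and then study the central quotients of $\widehat H$.

\subsubsection*{Step 1}

For an $\F_p$-algebra $R$ let $N(R)$ be the group $R^{\oplus\nu}\times R$ with multiplication
$$
(a,z)(b,z')=(a+b,\ z+z'+\beta(a,b)),
$$
where $\nu$ and $\beta$ are given below. The commutator of $(a,z)$ and $(b,z')$ is $(0,\beta(a,b)-\beta(b,a))$. We identify $R$ with the central subgroup $\{0\}\times R$. For an ideal $I$ of $R$, the kernel of $N(R)\to N(R/I)$ is $N(I)$.

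\medskip

In case (I) let $\nu=2$ and $\beta(a,b)=a_1b_2-a_2b_1$. Let $L$ be the infinite cyclic group generated by
$$
t=\begin{pmatrix}0&-1\\1&x\end{pmatrix}\in\SL_2(A).
$$
Note that $t+t^{-1}$ is the scalar $x$.

\medskip

In case (II) let $\nu=10$. We write $a=(a',a'')$, where $a'$ is a row and $a''$ is a column of length $5$, and put $\beta(a,b)=a'b''$. An element $g$ of $\Lambda=\EL_5(A)$ acts by $(a',a'')\mapsto(a'g^{-1},ga'')$. Ershov and Jaikin-Zapirain~\cite{EJ} proved that $\EL_n(R)$ has property (T) for every finitely generated ring $R$ and $n\geq3$. So $\Lambda$ has (T), and the kernel $\Lambda_1$ of the augmentation map $\Lambda\to\SL_5(\F_p)$ has finite abelianization. Let $L$ be the preimage in $\Lambda_1$ of the Sylow $p$-subgroup of this abelianization. It has finite index in $\Lambda$.

\medskip

In both cases $L$ preserves $\beta$. It therefore acts on $N(A)$, fixing the central subgroup $A$ pointwise. Define
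$$
H=N(A)\rtimes L.
$$

\begin{proposition} \label{st1}
The group $H$ is finitely generated and residually finite, and $\widehat H=N(\Ah)\rtimes\widehat L$. In case (I) it is $2$-generated and centre-by-metabelian. In case (II) it has property (T), and $\widehat H$ is a pro-$p$ group.
\end{proposition}

\textbf{Proof:} We first check that every $L$-invariant subgroup $X$ of finite index in $A^{\oplus\nu}$ contains $I^{\oplus\nu}$ for some ideal $I$ of finite index in $A$.

In case (I) this holds because $X$ is invariant under $t+t^{-1}=x$, and so is an $A$-submodule. In case (II) we may assume that $X$ is $\Lambda$-invariant, after intersecting its finitely many translates. The columns in $X$ are then closed under the matrices $e_{i,j}(a)-1$, so they form an $M_5(A)$-submodule of finite index in $A^{\oplus5}$. The annihilator of the quotient is $M_5(I)$ for an ideal $I$ of finite index, so $X$ contains all columns over $I$. The rows are treated in the same way.

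Now let $K$ be a normal subgroup of finite index in $H$. The projection of $K\cap N(A)$ to $A^{\oplus\nu}$ contains some $I^{\oplus\nu}$ as above. Taking commutators with $N(A)$, we see that $K$ contains the central subgroup $I$. The projection of $K\cap N(I)$ contains $(I')^{\oplus\nu}$ for an ideal $I'\subseteq I$ of finite index, and hence $K\geq N(I')$. It follows that $\widehat H=N(\Ah)\rtimes\widehat L$. Since $A$ and $L$ are residually finite, so is $H$.

\medskip

\emph{Case (I).} The quotient $H/A=A^{\oplus2}\rtimes L$ is metabelian. The $\F_p[t,t^{-1}]$-module $A^{\oplus2}$ is generated by the first basis vector $\epsilon$. So the subgroup generated by $t$ and $(\epsilon,0)$ maps onto $H/A$. It then contains all commutators $(0,2\beta(a,b))$, and as $p$ is odd it equals $H$.

\medskip

\emph{Case (II).} Kassabov~\cite{martin} proved that for a finitely generated ring $R$ the pair $(R^{\oplus2}\rtimes\EL_2(R),R^{\oplus2})$ has relative property (T), for the actions on both columns and rows. The group $A^{\oplus10}\rtimes\Lambda$ is the product of $\Lambda$ and six such copies of $A^{\oplus2}$, so it has (T). Its central extension $N(A)\rtimes\Lambda$ is perfect. By a theorem of Serre~\cite[Theorem 1.7.11]{BHV}, a central extension of a Kazhdan group has (T) if its abelianization is finite. Hence $N(A)\rtimes\Lambda$ and its finite index subgroup $H$ have (T). In particular $H$ is finitely generated.

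It remains to prove that $\widehat L$ is pro-$p$, that is, that $\theta(L)$ is a $p$-group for every homomorphism $\theta$ from $\Lambda$ onto a finite group $Q$. By the commutator relations, the set of $a$ with $\theta(e_{i,j}(a))=1$ for all $i\neq j$ is an ideal of finite index in $A$. So it contains $A\cap K_\ell$ for some $\ell$. Replacing $\theta$ by its product with the reduction modulo $K_\ell$, we may assume that the natural map $\St_5(A_\ell)\to\EL_5(A_\ell)$ factors into surjections
$$
\St_5(A_\ell)\to Q\to\EL_5(A_\ell).
$$
For a finite ring $R$ the kernel of $\St_5(R)\to\EL_5(R)$ is central: the group $\St_5(R)$ embeds in the stable Steinberg group by injective stability~\cite{vdK}, and $K_2(R)$ is the centre of the latter~\cite{milnor}. So $Q$ is a central extension of $\EL_5(A_\ell)$. The image of $\Lambda_1$ in $\EL_5(A_\ell)$ is a $p$-group. Thus $\theta(\Lambda_1)$ is the direct product of a $p$-group and an abelian group of order prime to $p$. By the definition of $L$, the group $\theta(L)$ lies in the first factor. $\square$

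\medskip

In case (I) the ideal $I'$ above can be named. If $[H:K]=m$, then $t^m\in K$. The matrix
$$
h=(1-t^m)(1-t^{-m})=2-t^m-t^{-m}
$$
is a non-zero scalar in $A$. Taking commutators with $t^m$ shows that we may choose $I=hA$ and then $I'=h^2A$. Hence
\begin{equation} \label{level}
K\geq N(h^2A)\rtimes\langle t^m\rangle .
\end{equation}

\subsubsection*{Step 2}

We now regard subspaces of $\Ah$ as central subgroups of $\widehat H$.

\begin{proposition} \label{st2}
If $W$ is rational, then $\widehat H/W$ is the profinite completion of a residually finite quotient of $H$. If $W$ is evasive, then $\widehat H/W$ is not a profinite completion, and in case (II) it is not the pro-$p$ completion of a finitely generated group.
\end{proposition}

\textbf{Proof:} Let $W\cap Au$ be dense in $W$, where $u\in1+\m$. In case (I) the pro-$p$ group $1+\m$ contains an element $v$ with $v^2=u$. Define an automorphism $\alpha$ of $N(\Ah)$ by
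$$
(a,z)\mapsto(va,\ zu)\ \text{ in case (I)},\qquad (a',a'',z)\mapsto(a',\ a''u,\ zu)\ \text{ in case (II)}.
$$
It commutes with the action of $\widehat L$, so it extends to an automorphism of $\widehat H$. The subgroup $\alpha(H)\simeq H$ meets $\Ah$ in $Au$, and Lemma~\ref{central}(a) applies to it.

Next let $W$ be evasive. The group $\widehat L$ acts on $N(\Ah)$ through $\GL_2(\Ah)$ or $\GL_5(\Ah)$. Take finitely many elements $y_ig_i$ of $\widehat H$, with $y_i\in N(\Ah)$ and $g_i\in\widehat L$. Let $B$ be the ring generated by the coordinates of the $y_i$ and the matrix entries of the $g_i^{\pm1}$. The products $yg$ in which $y\in N(B)$ and $g^{\pm1}$ have entries in $B$ form a subgroup. This subgroup contains the given elements and meets $W$ in the finite group $W\cap B$. So Lemma~\ref{central}(b) applies. $\square$

\medskip

\textbf{Proof of Theorem~\ref{main1}:} Take $H$ from Step 1 and $W_T$ from Theorem~\ref{beginning}. In view of Propositions~\ref{st1} and~\ref{st2}, only (a) is left. Given a finite group $Q$, there are finitely many surjections $\widehat H\to Q$, and some open ideal $J$ of $\Ah$ is killed by all of them. Then $Q\in\FQ(\G_T)$ if and only if one of these surjections kills $W_T+J$. This depends only on finitely many values of $T$. In case (I), by (\ref{level}), the surjections factor through an explicit finite group and we may take $J=h^2\Ah$, so the condition can be decided. $\square$

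\medskip

\textbf{Proof of Theorem~\ref{main}:} The normal subgroups $K$ of the free group $F_d$ form a compact metrizable space. A finite group $Q$ lies in $\FQ(F_d/K)$ if and only if $K$ is contained in one of the finitely many kernels of surjections $F_d\to Q$. This is a closed condition. So $K\mapsto\FQ(F_d/K)$ is a Borel map, and taking the union over $d$ shows that $\mathcal C$ is analytic.

Consider the non-empty sets $\Sigma$ of finite sequences of natural numbers which are closed under taking initial segments. Those which contain an infinite chain form a complete analytic set~\cite[27.1]{kechris}. List all finite sequences effectively as $\sigma_0,\sigma_1,\ldots$, each after its proper initial segments. If $n\geq1$ and $\sigma_n\in\Sigma$, let $T(n)$ be the index of $\sigma_n$ with its last term removed; otherwise let $T(n)=0$. The tree $T$ depends continuously on $\Sigma$, and has a branch exactly when $\Sigma$ contains an infinite chain. So the trees with a branch form a complete analytic set.

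By Theorem~\ref{main1} and~\cite{DFPR}, this set is the preimage of $\mathcal C$ under the continuous map $T\mapsto\FQ(\G_T)$. Cases (I) and (II) give the two restricted statements. $\square$

\medskip

\textbf{Proof of Corollary~\ref{rec}:} By a theorem of Kleene~\cite[Ch.~16]{rogers} and the coding above, there is a uniformly computable sequence of trees $T_i$ such that the set of $i$ for which $T_i$ has a branch is not arithmetical. Use case (I). Each $\FQ(\G_{T_i})$ is decidable, uniformly in $i$. The statement `there is a finitely generated recursively presented $\Gamma$ with $\FQ(\Gamma)=\FQ(\G_{T_i})$' is arithmetical in $i$, and it implies that $T_i$ has a branch. So for some $i$ the statement fails although $T_i$ has a branch. Let $G$ be the quotient of $H$ given by Theorem~\ref{main1}(b) for this tree. $\square$

\medskip

All our examples have large centres, which suggests

\begin{question}
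Is being a profinite completion a Borel condition among finitely generated just infinite profinite groups?
\end{question}

\section{Theorem~\ref{beginning}} \label{hard}

\subsection{Group algebras and ranks}

This subsection concerns case (II) only. We consider matrices $\Theta$ whose entries are finite sums of operators $\xi\mapsto a\xi b$ with $a,b\in\Ah$. An element $a\in\Ah$ is identified with the operator $\xi\mapsto a\xi$. If $\Theta$ has $k$ rows and $d$ columns, it induces a linear map $M^{\oplus d}\to M^{\oplus k}$ for every $\Ah$-bimodule $M$. Put
$$
\rho_\ell(\Theta)=\frac{\dim_{\F_p}\Theta(A_\ell^{\oplus d})}{\dim_{\F_p}A_\ell}\leq d .
$$
We write $(\Theta\mid\Theta')$ for two matrices placed side by side.

The monotonicity in the next lemma is the usual one for ranks in towers of $p$-groups; compare~\cite{BLLS}.

\begin{lemma} \label{rank}
(a) The sequence $\rho_\ell(\Theta)$ is non-decreasing. Denote its limit by $\rho(\Theta)$.

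(b) There is an open ideal $K'_\ell$ with $K_\ell^2\subseteq K'_\ell\subseteq K_\ell$ such that $K_\ell/K'_\ell\simeq A_\ell^{\oplus m_\ell}$ as $\Ah$-bimodules.

(c) Let $V$ be a finite subspace of $A$, let $r\in A$ and let $I$ be an open ideal of $\Ah$. There is $r'\in A\cap(r+I)$ such that $\rho(v+r')>1/5$ for all $v\in V$.
\end{lemma}

\textbf{Proof:} Let $m=m_\ell$, and let $g_1,\ldots,g_m\in P$ represent a basis of $C_\ell$. The algebra
$$
S=\F_p[C_\ell]=\F_p[y_1,\ldots,y_m]/(y_1^p,\ldots,y_m^p),\qquad y_i=g_i-1,
$$
is central in $A_{\ell+1}$, and $A_{\ell+1}$ is a free $S$-module. Let $\mathfrak n$ be the maximal ideal of $S$, so that $A_{\ell+1}/\mathfrak nA_{\ell+1}=A_\ell$. For ideals $\mathfrak a\supseteq\mathfrak b\supseteq\mathfrak{na}$ of $S$, multiplication gives an isomorphism of bimodules
$$
(\mathfrak a/\mathfrak b)\otimes_{\F_p}A_\ell\simeq\mathfrak aA_{\ell+1}/\mathfrak bA_{\ell+1}.
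$$

(a) A composition series of $S$ gives a filtration of $A_{\ell+1}$ with $|C_\ell|$ factors, each isomorphic to $A_\ell$. The rank of a filtered map is at least the sum of its ranks on the factors.

(b) Let $K'_\ell$ be the preimage of $\mathfrak n^2A_{\ell+1}$, and take $\mathfrak a=\mathfrak n$, $\mathfrak b=\mathfrak n^2$.

(c) Choose $\ell$ with $K_\ell\subseteq I$ and $p^m>|V|$. Let $D\subseteq A\cap I$ be the span of the elements $g_i-1$. A non-zero $z\in D$ maps to a non-zero linear form $y$ in the $y_i$. After a linear change of variables we see that $S$, and so $A_{\ell+1}$, is free over $\F_p[y]/(y^p)$. Hence $\rho(z)\geq\rho_{\ell+1}(z)=1-1/p\geq1/2$. Since $\rho$ is subadditive, for each $v\in V$ at most one $z\in D$ satisfies $\rho(v+r+z)\leq1/5$. As $|D|>|V|$, some $r'=r+z$ will do. $\square$

\subsection{The construction}

We treat the two cases together. Fix proper open ideals $J_0\supseteq J_1\supseteq\ldots$ which form a base of neighbourhoods of $0$ in $\Ah$. In case (I) let them be generated by a computable sequence of polynomials.

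Let $T$ be a tree. We visit its vertices $n=0,1,2,\ldots$ in order, and at stage $n$ we choose
\begin{itemize}
\item a finite subspace $V_n$ of $A$,
\item a tuple $\uu_n=(u_{n,0},\ldots,u_{n,n})$ of elements of $1+\m$,
\item an open ideal $I_n$ of $\Ah$.
\end{itemize}
Informally, $u_{n,s}$ is the current guess for the unit $u$ of Definition~\ref{defrat}, made on the assumption that a branch passes through $s$.

Let $E_n=V_0\oplus\ldots\oplus V_n$ be the external direct sum. For $e=(e_0,\ldots,e_n)\in E_n$ put
$$
e(\uu_n)=\sum_{s=0}^n e_su_{n,s}\in\Ah .
$$

We start with $V_0=\F_p$, $u_{0,0}=1$ and $I_0=J_0$. For $n\geq1$ fix a basis $b_1,\ldots,b_q$ of $E_{n-1}$. The space $V_n$ will have the form
$$
V_n=V_{T(n)}\oplus\F_pr_1\oplus\ldots\oplus\F_pr_q\subseteq A,
$$
with one new element $r_j$ for each $b_j$. We require that $I_n\subseteq I_{n-1}\cap J_n$, that modulo $I_{n-1}$
\begin{equation} \label{cong}
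u_{n,s}\equiv u_{n-1,s}\ \ (s<n),\qquad u_{n,n}\equiv u_{n-1,T(n)},\qquad r_ju_{n,n}\equiv b_j(\uu_{n-1}),
\end{equation}
and that
\begin{equation} \label{inj}
e(\uu_n)\notin I_n\quad\text{for every non-zero } e\in E_n .
\end{equation}

For $e\in E_n$ write $e_n=e^*+\sum_jc_j(e)r_j$, with $e^*\in V_{T(n)}$ and $c_j(e)\in\F_p$. Define a surjection $\pi_n:E_n\to E_{n-1}$ by
$$
\pi_n(e)=(e_0,\ldots,e_{T(n)}+e^*,\ldots,e_{n-1})+\sum_{j=1}^qc_j(e)b_j .
$$
By (\ref{cong}) we have $e(\uu_n)\equiv\pi_n(e)(\uu_{n-1})$ modulo $I_{n-1}$. So the closed subspaces $E_n(\uu_n)+I_n$ decrease with $n$.

\begin{definition}
Put $W_T=\bigcap_{n\geq0}\,(E_n(\uu_n)+I_n)$.
\end{definition}

By (\ref{inj}), for each $w\in W_T$ there is a unique $w[n]\in E_n$ with
$$
w\equiv w[n](\uu_n)\pmod{I_n},
$$
and $\pi_n(w[n])=w[n-1]$. Conversely, every sequence compatible with the maps $\pi_n$ gives a Cauchy sequence in $\Ah$, and so comes from an element of $W_T$. Since the $\pi_n$ are surjective, $W_T$ is infinite and
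\begin{equation} \label{modI}
W_T+I_n=E_n(\uu_n)+I_n .
\end{equation}

So far nothing prevents $W_T$ from being rational for every tree. For this we need the choices to be generic, in the following sense.

\begin{lemma} \label{crux}
The choices above can be made, with stage $n$ depending only on $T(1),\ldots,T(n)$ (computably in case (I)), so that the following holds. For every finitely generated subring $B$ of $\Ah$, the space $U=W_T\cap B$ has a subspace $U_0$ of finite codimension in which each $w$ satisfies:

(i) for all large $n$, all the coefficients $c_j(w[n])$ vanish;

(ii) for each fixed $s$, we have $w[n]_s=0$ for all large $n$.
\end{lemma}

We deduce Theorem~\ref{beginning} from this. Part (a) follows from (\ref{modI}), since $I_n\subseteq J_n$.

\medskip

For part (b), let $s_0<s_1<\ldots$ be a branch, and let $s(n)$ be its largest vertex not exceeding $n$. Either $s(n)=s(n-1)$, or $s(n)=n$ and $T(n)=s(n-1)$. In both situations (\ref{cong}) gives
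$$
u_{n,s(n)}\equiv u_{n-1,s(n-1)}\pmod{I_{n-1}} .
$$
So these elements converge to some $u\in1+\m$, and $u\equiv u_{n,s(n)}$ modulo $I_n$.

Let $n\geq1$ be a vertex of the branch. For every $n'\geq n$ we have $V_n\subseteq V_{s(n')}$, and therefore $V_nu\subseteq E_{n'}(\uu_{n'})+I_{n'}$. Thus $V_nu\subseteq W_T\cap Au$. On the other hand, $r_ju\equiv b_j(\uu_{n-1})$ modulo $I_{n-1}$, so
$$
V_nu+I_{n-1}\supseteq E_{n-1}(\uu_{n-1})+I_{n-1}\supseteq W_T .
$$
As $n$ can be arbitrarily large, $W_T\cap Au$ is dense in $W_T$.

\medskip

For part (c), suppose that $W_T\cap B$ is infinite for some finitely generated subring $B$. We shall find a branch. Take a non-zero $w\in U_0$, and choose $n_0$ so large that $w[n_0]\neq0$ and (i) holds for all $n>n_0$. For $n>n_0$ the relation $\pi_n(w[n])=w[n-1]$ becomes
$$
w[n-1]_{T(n)}=w[n]_{T(n)}+w[n]_n,\qquad w[n-1]_s=w[n]_s\quad(s<n,\ s\neq T(n)).
$$
Suppose that $w[n]_s\neq0$ for some $n\geq n_0$. By (ii) there is $n'>n$ with $w[n']_s\neq w[n'-1]_s$. This forces $T(n')=s$ and $w[n']_{n'}\neq0$. We can therefore repeat the argument with $n'$ in place of both $n$ and $s$. Starting from a non-zero component of $w[n_0]$, we obtain an infinite sequence of vertices, each the parent of the next. Together with the ancestors of the first one they form a branch. $\square$

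\subsection{Proof of Lemma~\ref{crux}}

By the \emph{coordinates} of $E_n$ we mean the linear maps
$$
e\mapsto e_s\in V_s\quad(0\leq s\leq n)\qquad\text{and}\qquad e\mapsto c_j(e)\in\F_p=V_0\quad(1\leq j\leq q).
$$
In each case we shall impose a further condition at stage $n$. It says that if a tuple of elements of $E_n(\uu_n)$ lies on a variety of small degree modulo $I_n$, then its coordinates are tangent to that variety. We first explain how tangency will be used.

Let $B$ be generated by $d$ elements and put $U=W_T\cap B$. Call a linear map $\phi:U\to V_s$ a \emph{limit coordinate} if there are $n_1<n_2<\ldots$ and coordinates $\delta_i$ of $E_{n_i}$ such that, for each $w\in U$, we have $\delta_i(w[n_i])=\phi(w)$ for all large $i$. Let $U_0$ be the intersection of the kernels of all limit coordinates, for all $s$.

The space $U$ is countable and each $V_s$ is finite. So if (i) or (ii) fails for $w$, a diagonal argument produces a limit coordinate $\phi$ with $\phi(w)\neq0$. Hence the elements of $U_0$ satisfy (i) and (ii), and it remains to bound the codimension of $U_0$.

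Suppose that this codimension is infinite. The kernel of each limit coordinate has finite codimension. So for every $k$ we can choose successively $w_1,\phi_1,\ldots,w_k,\phi_k$, with $w_i\in U$ and $\phi_i$ limit coordinates, such that
\begin{equation} \label{tri}
\phi_j(w_i)=0\quad(j<i),\qquad\phi_i(w_i)\neq0 .
\end{equation}
Let $v_j\in A^{\oplus k}$ be the column with entries $\phi_j(w_1),\ldots,\phi_j(w_k)$. For each $j$ there are infinitely many $n$ such that
\begin{equation} \label{often}
v_j=\big(\delta(w_i[n])\big)_{i\leq k}\quad\text{for some coordinate $\delta$ of }E_n .
\end{equation}
We shall obtain a contradiction by showing that $k\leq d$ in case (I) and $k\leq5d$ in case (II).

When making the choices at stage $n$, we identify $E_n$ with the space of tuples $(e_0,\ldots,e_{n-1},e^*,c_1,\ldots,c_q)$. This space is known before the $r_j$ are chosen. Note also that the last congruence in (\ref{cong}) just asks that $r_j$ lie in the coset
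\begin{equation} \label{coset}
b_j(\uu_{n-1})\,u_{n-1,T(n)}^{-1}+I_{n-1},
\end{equation}
which contains infinitely many elements of $A$.

\subsubsection*{Case (I)}

The condition at stage $n$ is the following.

\begin{quote}
$(*)$ Let $k\leq n$, let $f\in\F_p[X_1,\ldots,X_k]$ have degree at most $n$, and let $e^{(1)},\ldots,e^{(k)}\in E_n$. Put $y_i=\overline{e^{(i)}(\uu_n)}$. If $f(y)\in\overline{I_n}$, then for every coordinate $\delta$ of $E_n$
$$
\sum_{i=1}^k\frac{\partial f}{\partial X_i}(y)\,\delta(e^{(i)})=0 .
$$
\end{quote}

To achieve it, attach to $e\in E_n$ the polynomial
$$
\tilde e=\sum_{s<n}e_sY_s+\Big(e^*+\sum_jc_j(e)Z_j\Big)Y_n\ \in A[Y_0,\ldots,Y_n,Z_1,\ldots,Z_q].
$$
Let $\mathcal P$ be the finite set of non-zero polynomials $f(\tilde e^{(1)},\ldots,\tilde e^{(k)})$, with $f$ and $e^{(i)}$ as in $(*)$. It contains $\tilde e$ for every $e\neq0$.

An element $u$ of $1+\m$ is determined by $\bar u$. For each $s$, the congruences (\ref{cong}) allow infinitely many values of $\bar u_{n,s}$ in $1+xA$. They also allow infinitely many values of each $r_j$ in $A$, and all these choices are independent. A non-zero polynomial over a domain does not vanish on a product of infinite sets. So we can choose $Y_s=\bar u_{n,s}$ and $Z_j=r_j$ so that no member of $\mathcal P$ vanishes. In particular the $r_j$ are linearly independent modulo $V_{T(n)}$. Now choose $I_n\subseteq I_{n-1}\cap J_n$ so small that $\overline{I_n}$ contains none of the values of the members of $\mathcal P$. All of this can be done by a terminating search.

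Then (\ref{inj}) holds. If $f(y)\in\overline{I_n}$, then $f(\tilde e^{(1)},\ldots,\tilde e^{(k)})$ is the zero polynomial. Differentiating it with respect to $Y_s$ gives $(*)$ for the coordinate $e\mapsto e_s$. Differentiating with respect to $Z_j$ and cancelling $\bar u_{n,n}$ gives $(*)$ for $c_j$.

\medskip

Suppose now that (\ref{tri}) holds with $k>d$. The elements $\bar w_1,\ldots,\bar w_k$ lie in a $d$-generated subring of the domain $\F_p[[x]]$, so they are algebraically dependent over $\F_p$. Let $f\neq0$ be a polynomial of least degree with $f(\bar w)=0$. It is not a $p$-th power, so one of its partial derivatives is non-zero. By minimality, this derivative does not vanish at $\bar w$.

For large $n$, condition $(*)$ applies to $f$ and $e^{(i)}=w_i[n]$. Letting $n\to\infty$ through the values in (\ref{often}), we get
$$
\sum_{i=1}^k\frac{\partial f}{\partial X_i}(\bar w)\,\phi_j(w_i)=0\qquad(j=1,\ldots,k).
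$$
By (\ref{tri}) the matrix $(\phi_j(w_i))$ is invertible over $\F_p((x))$. So all partial derivatives of $f$ vanish at $\bar w$, a contradiction.

\subsubsection*{Case (II)}

Let $f=(f_1,\ldots,f_k)$ be polynomials over $\F_p$ in $d$ non-commuting variables, and let $g\in\Ah^{\oplus d}$. The part of $f(g+\xi)$ which is linear in $\xi$ is given by a $k\times d$ matrix of operators, which we denote by $Df(g)$. For $\mathbf e=(e^{(1)},\ldots,e^{(k)})$ in $E_n^{\oplus k}$ and a coordinate $\delta$, let $\delta(\mathbf e)$ be the column with entries $\delta(e^{(i)})$.

At stage $n$ we require that $\rho(v)>1/5$ for every non-zero $v\in V_n$, which is true for $V_0$. We also require the following, for some $\ell=\ell(n)\geq n$.

\begin{quote}
$(**)$ Let $k,d\leq n$ and let the $f_i$ have degree at most $n$. Suppose that $g\in\Ah^{\oplus d}$ and $\mathbf e\in E_n^{\oplus k}$ satisfy $f_i(g)\equiv e^{(i)}(\uu_n)$ modulo $I_n$ for all $i$. Then for every coordinate $\delta$ of $E_n$
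\begin{equation} \label{tangent}
\rho_\ell\big(Df(g)\mid\delta(\mathbf e)\big)\leq\rho_\ell\big(Df(g)\big)+\frac1n .
\end{equation}
\end{quote}

We achieve this by a random perturbation of a preliminary choice. Put $u'_s=u_{n-1,s}$ for $s<n$ and $u'_n=u_{n-1,T(n)}$. Using Lemma~\ref{rank}(c), choose $r'_1,\ldots,r'_q\in A$ one at a time in the cosets (\ref{coset}), so that they are independent modulo $V_{T(n)}$ and every non-zero element $v$ of $V'=V_{T(n)}\oplus\bigoplus_j\F_pr'_j$ has $\rho(v)>1/5$.

Next choose $\ell\geq n$ such that $K_\ell\subseteq I_{n-1}\cap J_n$ and $\rho_\ell(v)>1/5$ for all non-zero $v$ in $V_0,\ldots,V_{n-1},V'$. Every large $\ell$ has these properties, so we may also take $m=m_\ell$ as large as we wish. Put
$$
I_n=K'_\ell,\qquad M=K_\ell/I_n\simeq A_\ell^{\oplus m},\qquad a=\dim A_\ell .
$$
Fix representatives in $A\cap K_\ell$ for the elements of $M$, and set
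$$
u_{n,s}=u'_s+\xi_s,\qquad r_j=r'_j+\eta_j,
$$
where the $\xi_s$ and $\eta_j$ are independent, uniformly random representatives. Then (\ref{cong}) holds. Nothing has changed modulo $K_\ell$. So the $r_j$ are independent modulo $V_{T(n)}$, and every non-zero $v\in V_n$ has $\rho(v)\geq\rho_\ell(v)>1/5$.

For $e\in E_n$ let $e'_0,\ldots,e'_n$ be its components, computed with $r'_j$ in place of $r_j$. Since $K_\ell^2\subseteq I_n$, we have modulo $I_n$
$$
e(\uu_n)\equiv\sum_se'_su'_s+\Phi_e,\qquad\text{where}\quad\Phi_e=\sum_se'_s\xi_s+\sum_jc_j(e)\,\eta_ju'_n\in M .
$$
The first sum is not random, and $\Phi_e$ is a linear function of $(\xi,\eta)\in M^{\oplus(n+1+q)}$. If $e\neq0$, then some $e'_s$ is non-zero in $A_\ell$, so the image of $\Phi_e$ has dimension at least $m$. Hence (\ref{inj}) fails with probability at most $|E_n|\,p^{-m}$.

The inequality (\ref{tangent}) depends only on $f$, $\mathbf e$, $\delta$ and the class of $g$ modulo $K_\ell$. It does not depend on the random choices. Call a triple $(f,\mathbf e,g_0+K_\ell^{\oplus d})$ \emph{bad} if (\ref{tangent}) fails for some $\delta$. There are at most $c\,p^{na}$ bad triples, where $c$ is the number of pairs $(f,\mathbf e)$ allowed in $(**)$. The numbers $c$ and $|E_n|$ do not depend on $\ell$.

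Fix a bad triple. Put $\Phi=(\Phi_{e^{(i)}})_{i\leq k}\in M^{\oplus k}$ and $M_0=Df(g_0)M^{\oplus d}$. For every $g\equiv g_0$ modulo $K_\ell$ we have
$$
f(g)\in f(g_0)+M_0\pmod{I_n} .
$$
So the congruences in $(**)$ can hold for some such $g$ only if $\Phi$ lies in one prescribed coset of $M_0$.

Because $u'_n$ is a unit, the image of the linear map $\Phi$ contains $\delta(\mathbf e)M$ for every coordinate $\delta$. Since the triple is bad and $M\simeq A_\ell^{\oplus m}$, the image of $\Phi$ in $M^{\oplus k}/M_0$ has dimension greater than $ma/n$. Therefore $\Phi$ lies in the prescribed coset with probability less than $p^{-ma/n}$.

Altogether, the probability that (\ref{inj}) or $(**)$ fails is at most
$$
|E_n|\,p^{-m}+c\,p^{(n-m/n)a}.
$$
As $a\geq1$, this is less than $1$ once $m$ is large enough. So a suitable choice exists, and we fix one for each sequence $T(1),\ldots,T(n)$.

\medskip

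Finally, suppose that (\ref{tri}) holds. Let $g=(g_1,\ldots,g_d)$ generate $B$, write $w_i=f_i(g)$, and put $\Theta=Df(g)$. For large $n$, condition $(**)$ applies with $e^{(i)}=w_i[n]$. Let $n\to\infty$ through the values in (\ref{often}). These values depend on $j$, but by Lemma~\ref{rank}(a) the ranks have the same limit along every subsequence. We obtain
$$
\rho(\Theta\mid v_j)=\rho(\Theta)\qquad(j=1,\ldots,k).
$$
Adjoining several columns raises a rank by at most the sum of the amounts by which they raise it separately. Hence $\rho(\Theta\mid v_1\mid\ldots\mid v_k)=\rho(\Theta)\leq d$.

The matrix $(v_1\mid\ldots\mid v_k)$ is triangular by (\ref{tri}), and each diagonal entry is a non-zero element of some $V_s$. Therefore
$$
d\geq\rho(v_1\mid\ldots\mid v_k)\geq\sum_{i=1}^k\rho(\phi_i(w_i))>\frac k5 .
$$
This bounds $k$ and completes the proof of Lemma~\ref{crux}. $\square$

\begin{thebibliography}{99}

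\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{BLLS} N.~Bergeron, P.~Linnell, W.~L\"uck and R.~Sauer, On the growth of Betti numbers in $p$-adic analytic towers, \emph{Groups Geom. Dyn.} 8 (2014), 311--329.

\bibitem{cor} Y.~de Cornulier, Finitely presentable, non-Hopfian groups with Kazhdan's property (T) and infinite outer automorphism group, \emph{Proc. Amer. Math. Soc.} 135 (2007), 951--959.

\bibitem{DDMS} J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic Pro-$p$ Groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{DFPR} J.~D.~Dixon, E.~W.~Formanek, J.~C.~Poland and L.~Ribes, Profinite completions and isomorphic finite quotients, \emph{J. Pure Appl. Algebra} 23 (1982), 227--231.

\bibitem{ershov} M.~Ershov, Golod--Shafarevich groups: a survey, \emph{Internat. J. Algebra Comput.} 22 (2012); arXiv:1206.0490.

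\bibitem{EJ} M.~Ershov and A.~Jaikin-Zapirain, Property (T) for noncommutative universal lattices, \emph{Invent. Math.} 179 (2010), 303--347.

\bibitem{FRW} M.~Foreman, D.~J.~Rudolph and B.~Weiss, The conjugacy problem in ergodic theory, \emph{Ann. of Math.} 173 (2011), 1529--1586.

\bibitem{golod} E.~S.~Golod, On nil-algebras and finitely approximable $p$-groups, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 28 (1964), 273--276.

\bibitem{hall} P.~Hall, Finiteness conditions for soluble groups, \emph{Proc. London Math. Soc.} (3) 4 (1954), 419--436.

\bibitem{vdK} W.~van der Kallen, Injective stability for $K_2$, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 9 (1976), 503--515.

\bibitem{martin} M.~Kassabov, Universal lattices and unbounded rank expanders, \emph{Invent. Math.} 170 (2007), 297--326.

\bibitem{KN} M.~Kassabov and N.~Nikolov, Cartesian products as profinite completions, \emph{Int. Math. Res. Not.} (2006).

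\bibitem{kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{MS} D.~B.~McReynolds and R.~Spitler, Linear representations and profinite completions, II, arXiv:2612.34979.

\bibitem{milnor} J.~Milnor, \emph{Introduction to Algebraic $K$-Theory}, Princeton University Press, 1971.

\bibitem{nies} A.~Nies, The complexity of isomorphism between countably based profinite groups, arXiv:1604.00609.

\bibitem{nik} N.~Nikolov, Algebraic properties of profinite groups, arXiv:1108.5130.

\bibitem{pickel} P.~F.~Pickel, Metabelian groups with the same finite quotients, \emph{Bull. Austral. Math. Soc.} 11 (1974), 115--120.

\bibitem{laci} L.~Pyber, Groups of intermediate subgroup growth and a problem of Grothendieck, \emph{Duke Math. J.} 121 (2004), 169--188.

\bibitem{rogers} H.~Rogers, \emph{Theory of Recursive Functions and Effective Computability}, McGraw-Hill, 1967.

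\bibitem{dan} D.~Segal, The finite images of finitely generated groups, \emph{Proc. London Math. Soc.} (3) 82 (2001), 597--613.

\bibitem{survey} D.~Segal, Some aspects of profinite group theory, arXiv:math/0703885.

\end{thebibliography}
\end{document}
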